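\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{The Minimum Number of Satellites for Continuous Multiple Coverage of the Earth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A constellation provides continuous $k$-fold coverage if every point of the Earth sees at least $k$ satellites at every instant. Designs found for small $k$, chiefly by Walker and Draim, suggest that the least possible number of satellites is $2k+3$ for circular orbits and $2k+2$ for elliptic orbits. In this paper, we prove that both counts are exact for every $k$ in the two-body model, with no restriction on the orbital periods. We show that any positive bound $e$ on the eccentricities permits the smaller count, and that the orbit size it requires lies between constant multiples of $k/e$ and $k^2/e$ Earth radii. The circular count is attained by an explicit polar Walker pattern. We then characterize how spare satellites lower the orbits. With $2k+s$ satellites and $s/\log k\to\infty$, the least orbit size is asymptotic to $1+2k/s$, and circular orbits achieve it.
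\end{abstract}

\section{Introduction}
Many satellite services need more than one satellite in view. Positioning needs four, and a relay system that must survive $k-1$ failures needs $k$. A basic question of constellation design is therefore how few satellites can keep $k$ of their number above every horizon at all times.

For satellites that stand still, the answer is $2k+2$, by a lemma of Gale \cite{gale}. Orbital motion makes the question harder. A constellation of $2k+2$ satellites loses coverage whenever three of them become coplanar with the center of the Earth. All $\binom{2k+2}{3}$ triples must avoid this event forever, although each orbit has only six free parameters. Numerical search can produce a design for a given small $k$, but it cannot decide whether one exists for every $k$. In this work, we answer the question analytically.

\subsection{Related Work}
Easton and Brescia \cite{easton} obtained single coverage with six satellites and multiple coverage by replication. Walker \cite{walker70} introduced the delta patterns and showed that five satellites on circular orbits give single coverage and seven give double coverage. Symmetric circular constellations were studied further in \cite{mozhaev,ballard,walker84}. The count $2k+3$ comes from this line of work.

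Draim \cite{draim87} found that four satellites on elliptic orbits give single coverage. In \cite{draim91}, he extended the design to small multiplicities and put forward the general count $2k+2$. That fewer satellites cannot suffice is classical, and we recall the short argument in Lemma~\ref{lem:zone}. To our knowledge, neither count has been proved attainable for all $k$, and no bounds are known on the growth of the required orbits in $k$ and in the eccentricity.

Our proofs use four known ideas. The first is to place points alternately on a curve and on its antipodal image, as in the standard proof of Gale's lemma \cite[Sec.~3.5]{matousek}. The second is the projected circular formation, in which nearby satellites appear, to first order, to rotate rigidly \cite{cw,sabol}. The third is Erd\H{o}s's extraction of a sum-free subset \cite{erdos}. The fourth is the use of random points to keep all thin spherical zones sparsely occupied \cite{fnn,bfvz}.

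\subsection{Contributions}
Lengths are measured in Earth radii. Our results are the following.
\begin{itemize}
\item We show that $2k+2$ satellites with eccentricities at most $e$ need orbits of size at least a constant times $k/e$. The periods are arbitrary and may be resonant. In particular, $2k+2$ circular orbits never suffice.
\item For every $k\ge1$ and $0<e<1$, we construct $2k+2$ orbits with a common period, eccentricities at most $e$, and size $O(k^2/e)$ that give continuous $k$-fold coverage.
\item We prove that a polar Walker pattern with $2k+3$ satellites gives continuous $k$-fold coverage at radius $9(2k+3)^3$. This completes the determination of both minimum numbers.
\item We find the least orbit size for $2k+s$ satellites, up to a factor $1+o(1)$, when $s/\log k\to\infty$. We also show that a bounded number of spare satellites brings the size down to $k^{1+\epsilon}$, for any fixed $\epsilon>0$.
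\end{itemize}
We do not determine the exact growth in $k$ of the least orbit size at the two minimum counts.

Section~II introduces the model. Section~III determines the minimum numbers, and Section~IV treats the trade-off between number and size. Section~V concludes, and the appendices contain the longer proofs.

\section{System Model}
This section specifies the orbits, the visibility condition, and the quantities that we optimize.

\subsection{Constellation Model}
{\bf Orbits:} The Earth is the unit sphere $\mathbb S^2\subset\mathbb R^3$. A constellation consists of $N$ satellites, whose positions ${\bf r}_1(t),\dots,{\bf r}_N(t)$ follow Kepler ellipses outside the Earth. The semi-major axes need not be equal. The direction of satellite $j$ is ${\bf x}_j(t)={\bf r}_j(t)/\|{\bf r}_j(t)\|$.

{\bf Symmetries:} If ${\bf r}(t)$ is a Kepler orbit, then so are $-{\bf r}(t)$ and $\lambda{\bf r}(\lambda^{-3/2}t)$ for $\lambda>0$, with the same eccentricity. Hence a satellite may be replaced by its antipode. Moreover, dilating a constellation changes its directions only by a rescaling of time. When the satellites share a period, we choose the time unit so that this period is $2\pi$.

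{\bf Visibility:} Satellite $j$ is visible from ${\bf u}\in\mathbb S^2$ if it is on or above the horizon, that is, if ${\bf u}\cdot{\bf r}_j(t)\ge1$. The constellation gives \emph{continuous $k$-fold coverage} if at least $k$ satellites are visible for every ${\bf u}$ and $t$. Since all points are to be covered, the rotation of the Earth plays no role.

\subsection{Performance Metrics}
The \emph{size} $\rho$ of a constellation is its largest apogee distance. For $0\le e<1$, let $\rho^\star(k,N,e)$ be the infimum of $\rho$ over all constellations of $N$ satellites that have eccentricities at most $e$ and give continuous $k$-fold coverage. We set $\rho^\star=\infty$ if there is none.

The \emph{margin} of a constellation is
\begin{align}
\mu=\inf_{{\bf u},t}\ \big(\text{the $k$th largest of } {\bf u}\cdot{\bf x}_1(t),\dots,{\bf u}\cdot{\bf x}_N(t)\big).
\end{align}
It is invariant under dilation. Visibility means ${\bf u}\cdot{\bf x}_j\ge1/\|{\bf r}_j\|$, so
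\begin{align}
\text{continuous $k$-fold coverage}\ &\Longrightarrow\ \mu\ge1/\rho,\label{eq:nec}\\
\mu\ge m>0\ \text{ and all perigee distances}\ge1/m\ &\Longrightarrow\ \text{continuous $k$-fold coverage}.\label{eq:suf}
\end{align}

\section{Minimum Number of Satellites}
In this section, we prove a converse bound and then give constructions for elliptic and circular orbits.

\subsection{Geometric Properties}
We begin with two lemmas. The first underlies the converse results, and the second underlies both constructions.

\begin{lemma}[Necessary conditions]\label{lem:zone}
Suppose that $\mu>0$. For every ${\bf u}$ and $t$, at most $N-2k$ satellites satisfy $|{\bf u}\cdot{\bf x}_j(t)|<\mu$. Furthermore,
\begin{align}
N\ge2k+2\qquad\text{and}\qquad \mu\le\frac{N-2k}{N}.\label{eq:area}
\end{align}
\end{lemma}
\begin{proof}
The definition of $\mu$, applied to ${\bf u}$ and to $-{\bf u}$, gives $k$ values ${\bf u}\cdot{\bf x}_j\ge\mu$ and $k$ values ${\bf u}\cdot{\bf x}_j\le-\mu$. This proves the first claim. Taking ${\bf u}$ orthogonal to two of the directions yields $N-2k\ge2$.

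By Archimedes' hat-box theorem, ${\bf u}\cdot{\bf x}_j$ is uniform on $[-1,1]$ when ${\bf u}$ is uniform on $\mathbb S^2$. The mean number of indices with ${\bf u}\cdot{\bf x}_j\ge\mu$ is therefore $N(1-\mu)/2$, and it must be at least $k$.
\end{proof}

\begin{lemma}[Alternation]\label{lem:alt}
Let $N\ge2k+2$, and write ${\bf x}_j=(-1)^j{\bf y}_j$. If $m>0$ and $\mu<m$, then there are ${\bf u}$, $t$, a sign $\tau\in\{\pm1\}$, and indices $j_1<\dots<j_{N-2k+2}$ such that
\begin{align}
\tau(-1)^i\,{\bf u}\cdot{\bf y}_{j_i}(t)>-m\qquad\text{for all } i.\label{eq:alt}
\end{align}
\end{lemma}
\begin{proof}
Choose ${\bf u}$ and $t$ for which at most $k-1$ indices satisfy ${\bf u}\cdot{\bf x}_j\ge m$. Put $\sigma_j=1$ for these indices and $\sigma_j=-1$ for the others. With $\tau_j=(-1)^j\sigma_j$, we have $\tau_j\,{\bf u}\cdot{\bf y}_j=\sigma_j\,{\bf u}\cdot{\bf x}_j>-m$ for every $j$.

At most $2(k-1)$ of the $N-1$ pairs $(j,j+1)$ contain an index with $\sigma=1$. The sequence $(\tau_j)$ changes sign at each remaining pair, so it has at least $N-2k+2$ runs of constant sign. Take one index from each of the first $N-2k+2$ runs.
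\end{proof}

\subsection{Converse Bound}
The following theorem shows that the static count $2k+2$ cannot be kept without eccentricity.

\begin{theorem}\label{th:converse}
Every constellation of $N=2k+2$ satellites with eccentricities at most $e$ satisfies
\begin{align}
\mu\le\frac{9600\,e}{N}.\label{eq:converse}
\end{align}
Consequently, $\rho^\star(k,2k+2,e)\ge(k+1)/(4800\,e)$ for $e>0$, and $\rho^\star(k,2k+2,0)=\infty$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:converse}.
\end{proof}

For circular orbits with a common period, the obstruction is simple. The determinant of any three directions changes sign after half a period, so it vanishes at some time. The proof extends this observation to unequal periods and makes it quantitative.

\subsection{Elliptic Orbits}
Our main construction shows that an arbitrarily small eccentricity removes the obstruction, whatever the value of $k$.

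\begin{theorem}\label{th:elliptic}
There is an absolute constant $C$ such that, for all $k\ge1$ and $0<e<1$,
\begin{align}
\rho^\star(k,2k+2,e)\le C\,\frac{k^2}{e}.
\end{align}
The bound is attained by orbits with a common period.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:elliptic}.
\end{proof}

The satellites form two groups of $k+1$ on opposite sides of the Earth. When one group is reflected through the origin, the directions of the two groups interlace along a short convex arc. The eccentricities and inclinations are coupled so that this arc turns once per period without flattening.

\subsection{Circular Orbits}
For $N=2k+3$, consider the polar Walker delta pattern $N/N/(k+2)$. Its directions are
\begin{align}
{\bf x}_j(t)=(\cos\Omega_j\cos\varphi_j,\ \sin\Omega_j\cos\varphi_j,\ \sin\varphi_j),\qquad
\Omega_j=\frac{2\pi j}{N},\quad \varphi_j=t+(k+2)\Omega_j.\label{eq:walker}
\end{align}

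\begin{theorem}\label{th:circular}
For every $k\ge1$, the pattern \eqref{eq:walker} has margin at least $1/(9N^3)$. Hence
\begin{align}
\rho^\star(k,2k+3,0)\le9(2k+3)^3.
\end{align}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:circular}.
\end{proof}

\subsection{Exact Counts and Interpretation}

\begin{corollary}\label{cor:main}
For every $k\ge1$, the least number of satellites giving continuous $k$-fold coverage is $2k+3$ if all orbits are circular. It is $2k+2$ if eccentricities up to any fixed $e>0$ are allowed.
\end{corollary}
\begin{proof}
The lower bounds follow from \eqref{eq:nec}, Lemma~\ref{lem:zone}, and Theorem~\ref{th:converse}. Theorems~\ref{th:elliptic} and~\ref{th:circular} attain them.
\end{proof}

{\bf Nearly circular orbits:} For fixed $k$, Theorems~\ref{th:converse} and~\ref{th:elliptic} show that $\rho^\star(k,2k+2,e)$ has order exactly $1/e$. Thus the count jumps at $e=0$ because the smaller constellation recedes to infinity.

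{\bf Elevation mask:} Suppose that a satellite is usable only at elevation at least $\psi$, where $0<\psi<\pi/2$. Then ${\bf u}\cdot{\bf r}_j\ge1+(\|{\bf r}_j\|-1)\sin\psi\ge\|{\bf r}_j\|\sin\psi$, so coverage forces $\mu\ge\sin\psi$. By \eqref{eq:converse}, the count $2k+2$ is then impossible at every altitude once $\sin\psi>4800\,e/(k+1)$.

\section{Trade-off Between Number and Size}
The constellations of Section~III are very high. We now ask how far spare satellites can lower them.

\begin{theorem}\label{th:tradeoff}
Let $N=2k+s$ with $s\ge2$.
\begin{enumerate}
\item[(a)] For every $0\le e<1$, we have $\rho^\star(k,N,e)\ge1+2k/s$.
\item[(b)] If $k\to\infty$ and $s/\log k\to\infty$, then, uniformly in $0\le e<1$,
\begin{align}
\rho^\star(k,N,e)=(1+o(1))\Big(1+\frac{2k}{s}\Big).
\end{align}
\item[(c)] For each integer $q\ge3$, there is a constant $C_q$ such that, for all $k\ge1$,
\begin{align}
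\rho^\star(k,2k+2q,0)\le C_q\,k^{1+3/(q-2)}.
\end{align}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:tradeoff}.
\end{proof}

To interpret these results, fix $e>0$, limit the orbit size to $k^\alpha$, and let $k$ grow. The least number of satellites is
\begin{align}
\begin{cases}
2k+(2+o(1))\,k^{1-\alpha},&0<\alpha<1,\\
2k+O_\alpha(1),&1<\alpha\le2,\\
2k+2\ \text{ for all large } k,&\alpha>2.
\end{cases}
\end{align}
The first line follows from (a) and (b), the second from (c), and the third from Theorem~\ref{th:elliptic}. The first two lines also hold for circular orbits.

\section{Conclusions}
We have proved that continuous $k$-fold coverage takes exactly $2k+2$ satellites on Kepler orbits and exactly $2k+3$ on circular orbits. We have also found the order of the least orbit size as the eccentricity vanishes, and its asymptotic value when the number of spare satellites is much larger than $\log k$. These statements concern the two-body model. At the distances used by the minimal constellations, lunar and solar perturbations would matter in practice.

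The growth in $k$ of the least size at the minimum counts remains open. Our bounds place it between the orders $k$ and $k^2$ for elliptic orbits, and between $k$ and $k^3$ for circular orbits.

\appendices

\section{Proof of Theorem~\ref{th:converse}}\label{app:converse}
We may assume that $\mu>0$. By Lemma~\ref{lem:zone}, $\mu\le2/N$, and
\begin{align}
\text{for all ${\bf u}$ and $t$, at most two satellites satisfy } |{\bf u}\cdot{\bf x}_j(t)|<\mu.\label{eq:two}
\end{align}
In particular, any three directions are linearly independent at all times. By continuity, their determinant never changes sign.

{\bf Removing resonances:} Let $\omega_j>0$ be the mean motions. We claim that there is an index set $J$ of size $n\ge\max\{3,N/3\}$ such that $\omega_a+\omega_b\ne\omega_c$ for all distinct $a,b,c\in J$.

For $N\ge8$, we follow \cite{erdos}. The number of indices with $\omega_jt\bmod2\pi\in(2\pi/3,4\pi/3)$ is an integer whose long-run average over $t$ is $N/3$. It is thus at least $N/3>2$ for some $t$. The sum of two elements of this arc lies outside the arc, so these indices form a suitable $J$.

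For $N\in\{4,6\}$, label four satellites so that $\omega_1\le\omega_2\le\omega_3\le\omega_4$. If none of $\{1,2,3\}$, $\{1,2,4\}$, and $\{1,3,4\}$ were suitable, we would have $\omega_3=\omega_1+\omega_2=\omega_4=\omega_1+\omega_3$, which is impossible.

{\bf Lower bound on determinants:} Put $w=\mu n/128$. Fix $t$ and distinct $a,b\in J$, and let ${\bf u}$ be a unit vector orthogonal to ${\bf x}_a$ and ${\bf x}_b$. We show that
\begin{align}
\sum_{c\in J}|{\bf u}\cdot{\bf x}_c|\ge nw.\label{eq:spread}
\end{align}
If $n<16$, then \eqref{eq:two} bounds the sum below by $(n-2)\mu\ge nw$.

Suppose that $n\ge16$, and choose coordinates in which ${\bf u}=(0,0,1)$. Consider the directions $(X,Y,Z)$ with $|Z|\le2w$. Since $2w\le1/32$, each has $|X|\ge1/2$ or $|Y|\ge1/2$. In the first case $Z/X\in[-4w,4w]$, and this range is covered by at most $8w/\mu+1$ intervals of length $\mu$. If $Z/X$ lies in such an interval with center $\zeta$, then $|Z-\zeta X|\le\mu/2$. Applying \eqref{eq:two} to the unit vector along $(-\zeta,0,1)$ shows that each interval accounts for at most two satellites. The second case is symmetric. Hence at most $4(8w/\mu+1)=n/4+4\le n/2$ satellites have $|Z|\le2w$, and \eqref{eq:spread} follows.

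Summing over ordered tuples of distinct indices in $J$, define
\begin{align}
S(t)=\sum_{a,b}\|{\bf x}_a\times{\bf x}_b\|,\qquad
V(t)=\sum_{a,b,c}|\det({\bf x}_a,{\bf x}_b,{\bf x}_c)|.
\end{align}
For ${\bf u}$ as above, $|\det({\bf x}_a,{\bf x}_b,{\bf x}_c)|=\|{\bf x}_a\times{\bf x}_b\|\,|{\bf u}\cdot{\bf x}_c|$ and $\|{\bf x}_a\times{\bf x}_c\|\ge|{\bf u}\cdot{\bf x}_c|$. Therefore \eqref{eq:spread} gives
\begin{align}
V(t)\ge nw\,S(t)\qquad\text{and}\qquad S(t)\ge n^2w.\label{eq:SV}
\end{align}

{\bf Upper bound on determinants:} On an orbit of eccentricity $\epsilon\le e$, the mean, eccentric, and true anomalies $M$, $E$, and $f$ satisfy the standard relations
\begin{align}
M=E-\epsilon\sin E,\qquad
f-E=2\arctan\frac{\beta\sin E}{1-\beta\cos E},\qquad
\beta=\frac{\epsilon}{1+\sqrt{1-\epsilon^2}}.
\end{align}
Thus $|f-M|\le\epsilon+2\arcsin\beta\le5e$. Let ${\bf z}_j(t)$ be the unit vector obtained from ${\bf x}_j(t)$ by replacing the true anomaly with the mean anomaly. It moves uniformly on a great circle with frequency $\omega_j$, and
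\begin{align}
\|{\bf z}_j-{\bf x}_j\|\le\kappa:=\min\{5e,2\}.
\end{align}
By multilinearity and the inequality $3\kappa^2+\kappa^3\le5\kappa^2$,
\begin{align}
|\det({\bf z}_a,{\bf z}_b,{\bf z}_c)-\det({\bf x}_a,{\bf x}_b,{\bf x}_c)|
\le\kappa\big(\|{\bf x}_a\times{\bf x}_b\|+\|{\bf x}_b\times{\bf x}_c\|+\|{\bf x}_a\times{\bf x}_c\|\big)+5\kappa^2.\label{eq:pert}
\end{align}

Let $\langle\cdot\rangle$ denote the average over $t\in[0,T]$. For distinct $a,b,c\in J$, the frequencies $\pm\omega_a\pm\omega_b\pm\omega_c$ of $\det({\bf z}_a,{\bf z}_b,{\bf z}_c)$ are all nonzero. Its average therefore tends to zero as $T\to\infty$. Since $\det({\bf x}_a,{\bf x}_b,{\bf x}_c)$ has constant sign, the average of its modulus equals the modulus of its average. Averaging \eqref{eq:pert} and summing over the triples, we obtain
\begin{align}
\langle V\rangle\le3\kappa n\langle S\rangle+5\kappa^2n^3+o(1).
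\end{align}
Divide by $n\langle S\rangle$, apply \eqref{eq:SV}, and let $T\to\infty$. This gives $w\le3\kappa+5\kappa^2/w$, and hence $w\le5\kappa\le25e$. Finally, $\mu=128w/n\le9600\,e/N$. The claims about $\rho^\star$ follow from \eqref{eq:nec}.

\section{Proof of Theorem~\ref{th:elliptic}}\label{app:elliptic}
{\bf A two-parameter family of orbits:} For $p^2+q^2<1$, let $L(t)$ solve
\begin{align}
\dot L=\frac{(1+p\cos L+q\sin L)^2}{(1-p^2-q^2)^{3/2}},\qquad L(0)=-2q.\label{eq:ode}
\end{align}
This is Kepler's second law for the true longitude of an equatorial orbit with period $2\pi$ and eccentricity vector $(p,q)$. Let ${\bf Y}(p,q,t)$ be the image of $(\cos L,\sin L,0)$ under the rotation with rotation vector $(2q,-2p,0)$. Then ${\bf Y}(p,q,\cdot)$ is the direction of a Kepler orbit with period $2\pi$ and eccentricity $\sqrt{p^2+q^2}$. The map ${\bf Y}$ is smooth in all three variables.

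Linearizing \eqref{eq:ode} at $p=q=0$ gives
\begin{align}
L=t+2p\sin t-2q\cos t+O(p^2+q^2).
\end{align}
To first order, the rotation adds the vertical component $2p\cos t+2q\sin t$. Let ${\bf a}=(-\sin t,\cos t,0)$ and ${\bf b}=(0,0,1)$, and define the orthonormal frame
\begin{align}
{\bf f}_0=(\cos t,\sin t,0),\qquad
{\bf f}_1={\bf a}\sin t+{\bf b}\cos t,\qquad
{\bf f}_2=-{\bf a}\cos t+{\bf b}\sin t.
\end{align}
In this frame,
\begin{align}
{\bf Y}(p,q,t)={\bf f}_0+2p\,{\bf f}_1+2q\,{\bf f}_2+O(p^2+q^2).
\end{align}
Consequently, for $(p,q)$ near the origin,
\begin{align}
\frac{({\bf Y}\cdot{\bf f}_1,\ {\bf Y}\cdot{\bf f}_2)}{{\bf Y}\cdot{\bf f}_0}=2(p,q)+{\bf G}(p,q,t),
\end{align}
where ${\bf G}$ is smooth, is periodic in $t$, and vanishes at $p=q=0$ together with its first derivatives in $(p,q)$.

{\bf The constellation:} For small $r>0$ and $z\in[0,1]$, put ${\bf y}(z,t)={\bf Y}(rz/2,\,rz^2/2,\,t)$. Then
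\begin{align}
{\bf y}=\frac{{\bf f}_0+rw_1{\bf f}_1+rw_2{\bf f}_2}{\sqrt{1+r^2\|{\bf w}\|^2}},\qquad
{\bf w}=(w_1,w_2)=(z,z^2)+\frac1r\,{\bf G}\Big(\frac{rz}2,\frac{rz^2}2,t\Big).\label{eq:arc}
\end{align}
By Taylor's theorem and the chain rule, the last term and its first two $z$-derivatives are $O(r)$, uniformly in $z$ and $t$. Fix an absolute constant $r_0\in(0,1/4]$ such that, for $r\le r_0$, formula \eqref{eq:arc} holds and these three quantities have norm at most $1/5$. Then $\|{\bf w}\|\le2$, and the denominator in \eqref{eq:arc} is at most $2$.

Take $r=r_0e$ and $N=2k+2$, and let
\begin{align}
{\bf x}_j(t)=(-1)^j\,{\bf y}(j/N,t),\qquad j=1,\dots,N.
\end{align}
These are the directions of Kepler orbits with a common period and eccentricities at most $r\le\min\{e,1/4\}$.

{\bf The margin:} Let $m=r/(64N^2)$, and suppose that $\mu<m$. Take ${\bf u}$, $t$, and $\tau$ from Lemma~\ref{lem:alt}. Write $u_0={\bf u}\cdot{\bf f}_0$ and ${\bf v}=({\bf u}\cdot{\bf f}_1,{\bf u}\cdot{\bf f}_2)$, and set
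\begin{align}
g(z)=u_0+r\,{\bf v}\cdot{\bf w}(z,t).
\end{align}
By \eqref{eq:alt} and \eqref{eq:arc}, there are points $z_1<z_2<z_3<z_4$ in $[0,1]$, at least $1/N$ apart, with
\begin{align}
\tau(-1)^ig(z_i)>-2m,\qquad i=1,\dots,4.\label{eq:four}
\end{align}
If $\|{\bf v}\|<1/2$, then $|u_0|>\sqrt3/2$ and $|g-u_0|\le1/4$. In that case $g$ has constant sign and $|g|>1/2$, contradicting \eqref{eq:four}. Hence $\|{\bf v}\|\ge1/2$. Write ${\bf v}/\|{\bf v}\|=(\alpha,\beta)$. There are two cases, and in each we are free to replace $(g,\tau)$ by $(-g,-\tau)$.

If $|\beta|\ge1/4$, then $|g''|\ge\frac r2(\frac12-\frac15)\ge r/8$ on $[0,1]$, so we may assume that $g''\ge r/8$. By \eqref{eq:four}, three consecutive points $a<b<c$ among the $z_i$ satisfy $g(a)<2m$, $g(b)>-2m$, and $g(c)<2m$. Convexity gives
\begin{align}
g(b)<2m-\frac r{16}(b-a)(c-b)\le2m-\frac{r}{16N^2}=-2m,
\end{align}
which is a contradiction.

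If $|\beta|<1/4$, then $|\alpha|>0.96$ and $|g'|\ge\frac r2(0.96-\frac12-\frac15)\ge r/8$ on $[0,1]$, so we may assume that $g'\ge r/8$. By \eqref{eq:four}, two consecutive points $a<b$ among the $z_i$ satisfy $g(a)>-2m$ and $g(b)<2m$. This contradicts $g(b)-g(a)\ge r/(8N)>4m$.

We conclude that $\mu\ge m$. Choose the common semi-major axis to be $2/m$. Every perigee distance then exceeds $1/m$, so \eqref{eq:suf} applies. Every apogee distance is at most $5/(2m)=160(2k+2)^2/(r_0e)$, which proves the theorem.

\section{Proof of Theorem~\ref{th:circular}}\label{app:circular}
Since $(k+2)\Omega_j=\pi j+\pi j/N$, we can write ${\bf x}_j(t)=(-1)^j{\bf y}(\pi j/N,t)$, where
\begin{align}
{\bf y}(\theta,t)=\big(\cos2\theta\cos(t+\theta),\ \sin2\theta\cos(t+\theta),\ \sin(t+\theta)\big).
\end{align}
For a unit vector ${\bf u}=(v\cos\phi,v\sin\phi,u_3)$ with $v\ge0$, let
\begin{align}
g(\theta)={\bf u}\cdot{\bf y}(\theta,t)
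=\frac v2\cos(3\theta+t-\phi)+\frac v2\cos(\theta-t-\phi)+u_3\sin(\theta+t).
\end{align}
The third harmonic has amplitude $B=v/2$, and the first has amplitude $A\ge|u_3|-B$. Hence $1=v^2+u_3^2\le4B^2+(A+B)^2\le6(A^2+B^2)$. The mean of $g^2$ is $(A^2+B^2)/2$, so
\begin{align}
\max_\theta|g(\theta)|\ge1/\sqrt{12}\qquad\text{for all ${\bf u}$ and $t$.}\label{eq:large}
\end{align}

Let $m=1/(9N^3)$, and suppose that $\mu<m$. Lemma~\ref{lem:alt} gives ${\bf u}$, $t$, $\tau$, and five multiples $0<\theta_1<\dots<\theta_5\le\pi$ of $\pi/N$ such that
\begin{align}
a_i:=\tau(-1)^ig(\theta_i)>-m,\qquad i=1,\dots,5.
\end{align}
The function $g$ is a homogeneous cubic in $(\cos\theta,\sin\theta)$. Lagrange interpolation therefore gives
\begin{align}
g(\theta)=\sum_{i=1}^4g(\theta_i)\prod_{\substack{l\le4\\ l\ne i}}\frac{\sin(\theta-\theta_l)}{\sin(\theta_i-\theta_l)}.\label{eq:lagrange}
\end{align}
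Put $w_i=\prod_{l\le5,\,l\ne i}|\sin(\theta_i-\theta_l)|^{-1}$. Setting $\theta=\theta_5$ in \eqref{eq:lagrange} and dividing by $\prod_{l\le4}\sin(\theta_5-\theta_l)$ yields $\sum_{i=1}^5w_ia_i=0$. The positive and negative terms of this sum balance, so
\begin{align}
\sum_{i=1}^5w_i|a_i|\le2m\sum_{i=1}^5w_i.\label{eq:balance}
\end{align}

Let $D=\max_{i,l}|\sin(\theta_i-\theta_l)|$. Because $|\sin(a+b)|\le|\sin a|+|\sin b|$, for each $i$ some $l$ satisfies $|\sin(\theta_i-\theta_l)|\ge D/2$. The other three sines in $w_i$ have modulus at least $\sin(\pi/N)\ge2/N$. Thus $w_i\le N^3/(4D)$. From \eqref{eq:lagrange} and \eqref{eq:balance},
\begin{align}
\max_\theta|g(\theta)|\le\sum_{i=1}^4w_i|a_i|\,|\sin(\theta_i-\theta_5)|
\le2mD\sum_{i=1}^5w_i\le\frac52\,mN^3=\frac5{18}<\frac1{\sqrt{12}}.
\end{align}
This contradicts \eqref{eq:large}. Hence $\mu\ge m$, and \eqref{eq:suf} gives coverage at radius $1/m$.

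\section{Proof of Theorem~\ref{th:tradeoff}}\label{app:tradeoff}
Part (a) follows from \eqref{eq:nec} and \eqref{eq:area}.

For the upper bounds, let $q$ be a positive integer and $n=k+q$. Choose independent uniformly distributed rotations $Q_1,\dots,Q_n$, and put ${\bf z}_j(t)=Q_j(\cos t,\sin t,0)$. We use the $2k+2q$ circular orbits with directions $\pm{\bf z}_j(t)$.

Let $0<\eta\le1$ and $m>0$ satisfy $(1+\eta)m\le1$. For an absolute constant $A_0$, there is a net of at most $A_0(\eta m)^{-3}$ points in $\mathbb S^2\times[0,2\pi]$ that comes within $\eta m$ of every point in the metric $\|{\bf u}-{\bf u}'\|+|t-t'|$. Each function ${\bf u}\cdot{\bf z}_j(t)$ is $1$-Lipschitz in this metric.

Suppose that at every net point at most $q$ indices satisfy $|{\bf u}\cdot{\bf z}_j(t)|\le(1+\eta)m$. Then, for all ${\bf u}$ and $t$, at least $n-q=k$ indices satisfy $|{\bf u}\cdot{\bf z}_j(t)|\ge m$. For each such index, one of $\pm{\bf z}_j(t)$ has inner product at least $m$ with ${\bf u}$. Hence $\mu\ge m$, and radius $1/m$ suffices.

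At a fixed net point, the hat-box theorem shows that the number $X$ of indices with $|{\bf u}\cdot{\bf z}_j(t)|\le(1+\eta)m$ is binomial with parameters $n$ and $(1+\eta)m$. By the union bound,
\begin{align}
A_0(\eta m)^{-3}\,\mathbb P[X>q]<1\quad\Longrightarrow\quad\rho^\star(k,2k+2q,0)\le1/m.\label{eq:union}
\end{align}

For (c), take $\eta=1$ and $m=c_q\,n^{-(q+1)/(q-2)}$ with $0<c_q\le1/2$. Since $\mathbb P[X>q]\le(2mn)^{q+1}$, the product in \eqref{eq:union} is at most $A_02^{q+1}c_q^{\,q-2}$. This is less than one when $c_q$ is small. As $n\le(q+1)k$, the claim follows.

For (b), take $q=\lfloor s/2\rfloor$, fix $0<\eta<1$, and define $m$ by $(1+\eta)m=(1-\eta)q/n$. Then $\mathbb E[X]=(1-\eta)q$, and the Chernoff bound gives
\begin{align}
\mathbb P[X\ge q]\le\big((1-\eta)\exp(\eta)\big)^q\le\exp(-\eta^2q/2).
\end{align}
Since $n/q\le k+1$, the product in \eqref{eq:union} is $O_\eta\big(k^3\exp(-\eta^2q/2)\big)$. It tends to zero because $q/\log k\to\infty$. If $s$ is odd, we add one more satellite on a circular orbit of the same radius. For all large $k$, we obtain
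\begin{align}
\rho^\star(k,N,e)\le\rho^\star(k,N,0)\le\frac{1+\eta}{1-\eta}\Big(1+\frac kq\Big).
\end{align}
Finally, $2q/s\to1$ and $\eta$ is arbitrary. Together with (a), this proves (b).

\end{document}
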